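\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\N}{{\cal N}}
\newcommand{\J}{{\cal J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Fs}{F\!\!\!\!/\,}
\newcommand{\Ds}{\nabla\!\!\!\!/\,}

\begin{document}
\begin{center}
{\LARGE Supergravity propagators in the maximally\\[2mm]
supersymmetric pp-wave}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}

\begin{abstract}
We obtain closed forms, in covariant gauges, for the retarded and Feynman
propagators of all the fields of type IIB supergravity in the pp-wave limit of
$AdS_5\times S^5$. The mixing of the graviton with the 5-form is included
exactly. In a suitable gauge each retarded propagator is a polynomial matrix
times the massless scalar propagator or its derivative, so it remains on the
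light cone however often the cone refocuses. In the usual de Donder gauge this
fails, and a shock fills the plane on which the light rays refocus.
\end{abstract}
\newpage

\section{Introduction.}

The Penrose limit of $AdS_5\times S^5$ is a pp-wave supported by a null 5-form
flux \cite{blau}, and strings in this wave describe a sector of ${\cal N}=4$
Yang--Mills theory \cite{bmn}. The long range forces between such strings are
carried by the supergravity fields. Mathur, Saxena and Srivastava \cite{mss}
found the propagator of a scalar in this background, and showed that the
massless retarded propagator is supported on the light cone. This accounts for
the dilaton and axion. They raised the problem of doing the same for the fields
with spin.

Parts of this problem have since been solved. Dorn, Salizzoni and Sieg
\cite{dss} recovered the massless scalar result from $AdS_5\times S^5$. Diaz and
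Dorn \cite{dd} found the propagators of a spinor and of a Maxwell field, neither
coupled to the flux, by a Schwinger--DeWitt method which leaves global questions
open. In light-cone gauge the supergravity spectrum was found by Metsaev and
Tseytlin \cite{mt}, and the propagators of the transverse bosonic modes by
Dabholkar and Raeymaekers \cite{dr}; for general sources that gauge has additional
instantaneous Coulomb terms. On $AdS_5\times S^5$ there is a superspace propagator
for the field strength superfield \cite{dhs}. In four dimensional vacuum plane
waves Harte \cite{harte} found the retarded graviton propagator, which has a
tail inside the cone. Harte and Drivas \cite{hd} followed scalar propagators
through caustics, and noted that Huygens' principle need not survive there. To
our knowledge covariant propagators for the 2-forms, the coupled graviton and
5-form, and the gravitino of the IIB wave have not been given, even locally.

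In this letter we find them, on the whole spacetime and for arbitrary conserved
sources. The results are these.
\begin{enumerate}
\item Every propagator follows from the scalar one by a single substitution rule,
eq.~(\ref{rule}). Its input is the inverse of a finite matrix, which we compute
for each field.
\item Consider the gauges
$\nabla^a[e^{-\alpha x^+}(h_{ab}-\frac12g_{ab}\tr h)]=0$ for the graviton,
$\nabla^a(e^{-\alpha x^+}A_{ab})=0$ for the 2-form and $\Gamma^a\psi_a=0$ for the
gravitino. If $\alpha/2i$ is an odd integer, all the retarded propagators are
supported on the light cone, for all time.
\item For every other $\alpha$, including the de Donder value $\alpha=0$, the
graviton propagator has a delta function on the entire plane $\Delta x^+=\pi$.
\end{enumerate}

\section{Reducing the wave operators to matrices}

With $u=x^+$ and $v=2x^-$ in the notation of \cite{mss}, the background is
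\begin{gather}
ds^2=-2e^ue^v+e^ie^i,\qquad e^u=du,\quad e^v=dv+\tfrac12x^2du,\quad e^i=dx^i,
\nonumber\\
F=e^u\wedge\omega,\qquad \omega=4(e^{1234}+e^{5678}),
\end{gather}
where $i=1\dots8$. All components will refer to this frame. We write $n=du$, and
$\iota_a$ for contraction with a frame vector. Let $N_i$ generate the null rotations
\be
N_ie^v=e^i,\qquad N_ie^j=\delta_{ij}e^u,\qquad N_ie^u=0 .
\ee
They act on spinors as $\frac12\Gamma^u\Gamma_i$, and on tensor products by the
Leibniz rule. They are nilpotent and commute with each other. On a field of any
spin the covariant derivative is
\be
\nabla_u=\p_u-\tfrac12x^2\p_v-x\cdot N,\qquad\nabla_v=\p_v,\qquad\nabla_i=\p_i .
\label{nabla}
\ee

Take fields proportional to $e^{kv}$, with $k\ne0$. The scalar laplacian is then
$-2kq$, and we define an operator valued null rotation $T$:
\be
q=\p_u-\frac{kx^2}{2}-\frac{\p_i\p_i}{2k},\qquad T=\exp(N_i\p_i/k).
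\ee
Such rotations are familiar from light-cone field theory \cite{siegel}. On
transverse polarizations $T$ is the spin raising operator used in \cite{acmn} to
generate solutions. Here we apply it off shell and to all components.

Since $T^{-1}x_iT=x_i-N_i/k$, conjugation turns $\nabla_u$ into
$\p_u-\frac12kx^2+N^2/2k$, where $N^2=N_iN_i$. The operator $T^{-1}$ also acts on
the new index of $\nabla=e^a\otimes\nabla_a$, by $e^i\to e^i-e^u\p_i/k$ and
$e^v\to e^v-e^i\p_i/k+e^u\p_i\p_i/2k^2$. The transverse terms cancel, leaving
\be
T^{-1}\nabla\,T=e^v\otimes k+e^u\otimes\Big(q+\frac{N^2}{2k}\Big).
\label{key}
\ee

Call a differential operator $P$ {\it invariant} if it is built from $\nabla$ and
from constant matrices which commute with the $N_i$. Contractions with $g$, $n$,
$F$ and $\Gamma^a$ are such matrices, as is the Hodge star. By (\ref{key}),
$\hat P=T^{-1}PT$ is a matrix of polynomials in the commuting quantities $q$ and
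$k^{\pm1}$, and it determines $P$. For example, for any constant $c$,
\be
L_c=\nabla^a\nabla_a+N^2+2c\nabla_v,\qquad \hat L_c=-2k(q-c).
\ee
Thus $L_c$ commutes with every invariant operator. With $R_{uiuj}=\delta_{ij}$
one sees that $N^2$ is the usual curvature term, so that $-L_0$ is the
Lichnerowicz operator. On forms $e^u\wedge N^2=\iota_vN^2=0$, and so
\be
\hat d=(k\,e^v+q\,e^u)\wedge,\qquad \hat d^\dagger=k\,\iota_u+q\,\iota_v,
\label{forms}
\ee
where $d^\dagger=-\nabla^a\iota_a$.

We will also need some power counting. Give $e^u,e^i,e^v$ the boost weights
$1,0,-1$. Count $\nabla$, $n$ and $F$ as having dimension 1, and $N^2$ as having
dimension 2. In an operator of dimension $D$, consider an entry which raises the
weight by $w$. By (\ref{nabla}) it is homogeneous of {\it degree} $w-D$ under
$(v,x)\to(\lambda^2v,\lambda x)$. In a Green's function of this operator, an
entry which raises the weight by $w$ has degree $w+D-10$.

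Call a matrix $M(q,k)$ {\it allowed} if
\be
M=\hat Q/(\hat L_{c_1}\cdots\hat L_{c_r})
\label{allowed}
\ee
for some invariant $Q$. Suppose that all the eigenvalues of $\hat P$ have the form
$\hat L_c$. The Cayley--Hamilton theorem gives $\prod_c(P-L_c)=0$. On expanding,
$\prod_cL_c=PQ$ with $Q$ a polynomial in $P$ and the $L_c$, so $\hat P^{-1}$ is
allowed.

This applies to every invariant operator of dimension 2 with leading term
$\pm\nabla^a\nabla_a$; we call these {\it wave operators}. Indeed their lower order
terms never lower the weight, and the part which preserves it is $k$ times a
constant matrix. Hence $\pm\hat P$ is block triangular, with diagonal blocks
$-2k(q+{\rm constant\ matrix})$.

\section{Constructing Green's functions from the matrices}

For points $X=(u,v,x)$ and $Y=(u',v',y)$ put $s=u-u'$, $\Delta v=v-v'$ and
\begin{align}
\Phi&=-2\Delta v\sin s+(x^2+y^2)\cos s-2x\cdot y,\\
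z&=-\frac{\Phi}{2\sin s}
=\Delta v-\tfrac14(x-y)^2\cot\tfrac s2+\tfrac14(x+y)^2\tan\tfrac s2 .
\label{z}
\end{align}
The retarded scalar propagator of \cite{mss}, obeying $\nabla^a\nabla_aG_0=\delta$, is
\be
G_0=\frac{\Theta(s)}{2\pi^4}\,{\rm sign}(\sin s)\,\delta'''(\Phi).
\label{G0}
\ee
For $s>0$ it belongs to the family of progressing waves \cite{fried}
\be
G_\ell=-\frac{\delta^{(3-\ell)}(z)}{32\pi^4\sin^4s},\qquad \ell\in\mathbb Z,
\ee
where derivatives of negative order are primitives vanishing for $z<0$. The
$G_\ell$ obey the same differentiation rules as $k^{-\ell}e^{kz}/\sin^4s$, and
direct differentiation gives $q(e^{kz}/\sin^4s)=0$. We may therefore write
$G_\ell=k^{-\ell}G_0$ and $qG_0=0$, and use the algebra of section 2.

The pp-wave is not globally hyperbolic \cite{penrose}, so a prescription is needed
at the focal planes $s=\pi,2\pi,\dots$. We use the one which the normalizable modes
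give in \cite{mss}. Write
$2\pi i\,\delta^{(3-\ell)}(z)=\varphi_\ell(z-i0)-\varphi_\ell(z+i0)$, with
$\varphi_3=1/z$, $\varphi_4=\log(-z)$ and $\varphi_\ell'=\varphi_{\ell-1}$.
Each term, together with any coefficient multiplying it, is then taken as a limit
from complex $s$ and $\Delta v$. Both imaginary parts are negative for the first
term and positive for the second. By (\ref{z}), ${\rm Im}\,z$ has the same sign
and $|{\rm Im}\,z|\ge|{\rm Im}\,\Delta v|$. Our coefficients have at worst poles
at $\sin s=0$, so we are dealing with holomorphic functions of at most power growth
toward the real axis. Their limits exist as distributions and commute with
differentiation \cite[Theorem 3.1.15]{horm}.

\subsection{The substitution rule}

Given an allowed $M$, let
\be
m(s,k)=-2k\sum{\rm Res}_q\;e^{qs}M(q,k).
\label{m}
\ee
Thus $1/\hat L_c$ gives $e^{cs}$. Define $K[M]=0$ for $s<0$, and for $s>0$
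\be
K[M]=e^{N\cdot\p_x/k}\;m\;e^{N\cdot\p_y/k}\,G_0=(e^\Lambda m)\,G_0 .
\label{rule}
\ee
The exponentials shift $x$ by $N/k$ and $y$ by $N'/k$ in $e^{kz}$, where $N$
multiplies $m$ from the left and $N'$ is the same matrix multiplying from the
right. Hence
\be
\Lambda=\frac{N\cdot(y-x\cos s)+N'\cdot(x-y\cos s)}{\sin s}
+\frac{2N\cdot N'-(N^2+N'^2)\cos s}{2k\sin s}.
\label{Lambda}
\ee
The series for $e^\Lambda$ terminates, since the $N_i$ are nilpotent.

We now extend $K[M]$ across $s=0$ in such a way that, for all invariant $P$,
\be
K[1]=\delta,\qquad P\,K[M]=K[\hat PM],\qquad K[M]\,P=K[M\hat P].
\label{calc}
\ee
For $s>0$ these relations already hold. Indeed (\ref{rule}) is the kernel of
$T\,mG_0\,T^{-1}$, and composing $mG_0$ with $q$ on either side replaces $m$ by
$\p_sm$. In (\ref{m}) this is multiplication of $M$ by $q$.

First take $Q=1$ in (\ref{allowed}), and call the kernel $K_r$. Then
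$m=k^{1-r}\mu(s)$ with $\mu$ a scalar of order $s^{r-1}$. We may set $N'=N$, and
\be
K_r=\mu(s)\,k^{1-r}
\exp\Big[\tan\frac s2\,\Big(N\cdot(x+y)+\frac{N^2}{k}\Big)\Big]G_0 .
\label{Kr}
\ee
(For $L_0$ acting on spinors and vectors this reproduces the kernels of \cite{dd}.)
For $0<s<\pi$, $G_\ell$ is a constant times $R_\ell/\sin^\ell s$, with
$R_\ell=\Theta(s)\delta^{(3-\ell)}(-\Phi)$. Each $1/k$ in (\ref{Kr}) comes with a
factor which vanishes at $s=0$. So $K_r$ is a finite sum of the $R_\ell$,
$\ell\ge r-1$, with coefficients polynomial in $x,y$ and analytic for $|s|<\pi$.

The map $(u,v,x)\to(\tan u,\,v+\frac12x^2\tan u,\,x/\cos u)$ takes the slab
$|u|<\pi/2$ conformally onto Minkowski space, and $\Phi/(\cos u\cos u')$ is the
Minkowski interval. Every open slab of width $\pi$ is therefore globally
hyperbolic. In it the $R_\ell$, $\ell\ge0$, are smooth multiples of the flat
retarded Green's functions of $\Box^{\ell+1}$. This defines $K_r$ near $s=0$.

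Let us check that $L_{c_r}K_r=K_{r-1}$, with $K_0=\delta$. The difference of the two
sides vanishes for $s\ne0$. At $s=0$ the support requires $x=y$, and there
$\p_s\Phi=-2\Delta v$ is nonzero unless $X=Y$. Near such a point $\Phi$ is a good
coordinate. A sum of smooth multiples of the $R_\ell$ which vanishes for $s\neq0$
then vanishes identically, because $s\ne0$ on a dense part of the cone. So the
difference is supported at $X=Y$. If all coordinate separations are scaled by
$\lambda\to0$, it is $O(\lambda^{2r-12})$, while $\delta$ scales as $\lambda^{-10}$.
It must therefore vanish for $r\ge2$. For $r=1$ it is fixed by the leading term of
$K_1$, which is the flat propagator, and again it vanishes.

We define $K[M]=QK_r$. By the relation just proved this does not depend on how $M$
is written, and the first two relations in (\ref{calc}) follow. On a globally
hyperbolic spacetime an operator with leading term $\nabla^a\nabla_a$ has a unique
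retarded solution for each compactly supported source \cite{bgp}. An invariant $P$
commutes with the $L_c$, and hence with $K_r$ in every slab. This gives the third
relation.

Thus $K[\hat P^{-1}]$ is a retarded Green's function for $P$ whenever
$\hat P^{-1}$ is allowed. Gauge conditions are also controlled by (\ref{calc}).
Let $C$ be the gauge function, and let ${\cal D}$ be the operator which annihilates
conserved sources. If $HC={\cal D}P$ for a wave operator $H$, then
\be
C\,K[\hat P^{-1}]=K[\hat H^{-1}]\,{\cal D}.
\label{ward}
\ee
The field of a conserved source (always taken to be smooth and compactly supported)
then obeys the gauge condition, and so solves the gauge invariant equations.

\subsection{The numerator}

The bosonic potentials will have $D=2$ and $w\le4$. The 5-form field strength and
the fermions will have $D=1$ and $w\le3$. Every entry of our kernels therefore has
degree at most $-4$. Since $G_\ell$ has degree $2\ell-8$, the expansion
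\be
e^\Lambda m=\sum_\ell U_\ell(s,x,y)\,k^{-\ell}
\ee
stops at $\ell=2$. We will find that it starts at $\ell=0$ for $D=2$, and at
$\ell=-1$ for $D=1$. Using $z\delta^{(l)}(z)=-l\delta^{(l-1)}(z)$ we get, for $X\ne Y$,
\begin{align}
D=2:&\quad K=\N G_0,\qquad
\N=U_0+\frac{\Phi\,U_1}{6\sin s}+\frac{\Phi^2U_2}{24\sin^2s},\label{N2}\\
D=1:&\quad K=\N G_0',\qquad
\N=-2\sin s\;U_{-1}-\frac\Phi4\Big(U_0+\frac{\Phi\,U_1}{6\sin s}
+\frac{\Phi^2U_2}{24\sin^2s}\Big).\label{N1}
\end{align}
Here $G_0'$ is (\ref{G0}) with $\delta''''$ in place of $\delta'''$.

The numerator $\N$ is a polynomial in $\Delta v,x,y$. Although its separate terms
are singular at $s=0$, {\it $\N$ itself has no pole there}. To see this use
$K=QK_r$. For $|s|<\pi$ this is a finite sum of the $R_\ell$, with coefficients
analytic in $s$ and polynomial in $\Delta v,x,y$. By homogeneity only $\ell\le2$
occurs. We can thus write it as $\tilde\N\,\Theta(s)\delta^{(l)}(\Phi)$ for some large
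$l$, with $\tilde\N$ analytic at $s=0$. For $0<s<\pi$, (\ref{N2}) or (\ref{N1})
gives the same form with $\tilde\N$ replaced by a nonzero constant times $\N\Phi^p$,
where $p=l-3$ or $l-4$. The difference of the two coefficients is a polynomial in
$\Delta v$ divisible by $\Phi^{l+1}$. But its degree of homogeneity is less than
$2l+2$, so it is zero. Hence $\N\Phi^p$ is analytic at $s=0$. Since
$\Phi=(x-y)^2$ there, so is $\N$.

\section{Closed forms for the supergravity propagators}

We use the field equations of \cite{schwarz}, with $F$ normalized so that
$R_{ab}=\frac1{96}F_{acdef}F_b{}^{cdef}$. At linear order the dilaton and axion are
massless scalars, with propagator $G_0$. The complex 2-form, the dilatino and the
gravitino obey separate equations, while the graviton mixes with the 5-form. (The
signs of the flux terms for the 2-form and the dilatino are conventional, being
reversed by complex conjugation.)

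For each field we find $\hat P$ and then $m$. The propagator is then given by
(\ref{Lambda}) and (\ref{N2}) or (\ref{N1}). All component equations in this section
are for the fields and sources after applying $T^{-1}$. To fix the gauge we use
$\nabla^\pm=\nabla\pm\alpha n$, and the corresponding $d_\pm$ and $d^\dagger_\pm$.
Their matrices are obtained by $q\to q\pm\alpha$. De Donder conditions modified by an
undifferentiated term have been used in $AdS$ space in \cite{metsaev}.

\subsection{The 2-form propagator}

The equation, with a gauge fixing term for $d_-^\dagger A=0$, is
\be
-(d^\dagger dA+d_+d^\dagger_-A)_{ab}+\frac i6F_{abcde}(dA)^{cde}=J_{ab}.
\ee
The flux term is divergence free, so
$(d^\dagger d_++dd^\dagger_-)\,d^\dagger_-A=-d^\dagger J$ and (\ref{ward}) applies.
Put $(\Omega A)_{ij}=\frac14\omega_{ijlm}A_{lm}$; the eigenvalues of $\Omega$ are
$0,\pm2$. From (\ref{forms}),
\begin{align}
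-2k\big((q+i\Omega)A\big)_{ij}&=J_{ij},& \hat L_0A_{uv}&=J_{uv},\nonumber\\
\hat L_{\alpha/2}A_{vi}&=J_{vi},& \hat L_{-\alpha/2}A_{ui}+\alpha^2A_{vi}&=J_{ui}.
\label{PA}
\end{align}
For $\alpha=2i$ the matrix $m$ is therefore the map
\begin{align}
A_{ij}&=(e^{-is\Omega}J)_{ij},& A_{uv}&=J_{uv},\nonumber\\
A_{vi}&=e^{is}J_{vi},& A_{ui}&=e^{-is}J_{ui}-\frac{2\sin s}{k}J_{vi}.
\end{align}

\subsection{The graviton and 5-form propagators}

Let $h$ and $f$ be the fluctuations of $g$ and $F$. As is usual for a self-dual
field, we solve for the field strength $f$. Let $\ip{\,}{}$ be the inner product of
forms, so that $\ip\omega\omega=32$ and
$\ip{\iota_i\omega}{\iota_j\omega}=16\delta_{ij}$. Let $h\cdot$ be the derivation
$e^a\to h^a{}_be^b$, and put $C_b(h)=\nabla^ah_{ab}-\frac12\nabla_b\tr h$. The
Einstein equation is $R_{ab}=S_{ab}\equiv\frac14\ip{\iota_aF}{\iota_bF}$, and
\begin{align}
\delta R_{ab}&=-\tfrac12L_0h_{ab}+\nabla_{(a}C_{b)}(h),\nonumber\\
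\delta S_{ab}&=\tfrac12\ip{\iota_{(a}f}{\iota_{b)}F}
-\tfrac14\ip{\iota_aF}{h\cdot\iota_bF}.
\end{align}
The linearized equations with sources are
\be
2\delta S_{ab}-2\delta R_{ab}=\tau_{ab},\qquad -2df=\J,\qquad
f-*f=h\cdot F-\tfrac12(\tr h)F .
\label{lin}
\ee
Up to constants, $\tau$ is the trace reversed stress tensor and $\J$ is the dual of
the D3-brane current. The Bianchi identities require the conservation laws
\be
C_b(\tau)=\tfrac12\ip{\iota_b\J}{F},\qquad d\J=0 .
\label{cons}
\ee

Let $C^-$ be $C(h)$ with $\nabla$ replaced by $\nabla^-$. We add
$2\nabla^+_{(a}C^-_{b)}$ to the left side of the first equation in (\ref{lin}). We
replace the second by $(1+*)d^\dagger_-E=0$, where $E=2df+\J$. Since
$d_-{*d^\dagger_-}=0$, the new equations imply
\begin{align}
(d_-d^\dagger_-+d^\dagger d)E&=d^\dagger d\J,\nonumber\\
C_c\big(2\nabla^+_{(a}C^-_{b)}\big)
&=C_c(\tau)-\tfrac12\ip{\iota_c\J}{F}+\tfrac12\ip{\iota_cE}{F}.
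\end{align}
The left sides are wave operators acting on $E$ and $C^-$. As in (\ref{ward}),
sources obeying (\ref{cons}) give $E=0$ and $C^-=0$, and we recover (\ref{lin}).

Decompose the forms into transverse ones,
\begin{align}
f&=e^u\wedge a+e^v\wedge b+e^u\wedge e^v\wedge f_3+f_5,\nonumber\\
\J&=e^u\wedge e^v\wedge\J_4+e^u\wedge\J_u+e^v\wedge\J_v+\J_6 ,
\end{align}
and write $t=h_{ii}$ and $h^\circ_{ij}=h_{ij}-\frac18t\delta_{ij}$. Superscripts $\pm$
on a 4-form denote its self-dual and anti-self-dual parts in eight dimensions, with
$\omega=\omega^+$. The self-dual 5-forms are $e^u\wedge a^+$, $e^v\wedge b^-$ and
$e^u\wedge e^v\wedge\star f_5+f_5$. Here $\star$ is the transverse Hodge star with the
sign $\star(e^i\wedge\omega)=\iota_i\omega$. The last equation of (\ref{lin}) reads
\be
a^-=\tfrac12Bh^\circ,\qquad b^+=-\tfrac12h_{vv}\,\omega,\qquad
f_3=h_{vi}\,\iota_i\omega+\star f_5,
\label{sd}
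\ee
where $Bh^\circ=h^\circ\cdot\omega$ is anti-self-dual. The adjoint of $B$ is
$(B^\dagger b^-)_{ij}=\ip{\iota_{(i}b^-}{\iota_{j)}\omega}$. Using (\ref{sd}), the
nonzero components of $\delta S$ are
\begin{align}
2\delta S_{uv}&=-8h_{vv},&2\delta S_{ij}&=-(B^\dagger b^-)_{ij},\nonumber\\
2\delta S_{ui}&=\ip{e^i\wedge\omega}{f_5},&2\delta S_{uu}&=\ip{a^+}{\omega}-8t .
\end{align}
From (\ref{key}) we get
\begin{gather}
C_v=-qh_{vv}-\tfrac12kt,\qquad C_i=-qh_{vi}-kh_{ui},\nonumber\\
C_u=-kh_{uu}-\frac4kh_{vv}-\tfrac12qt ,
\end{gather}
and the $vv,vi,ij,uv,ui,uu$ components of $2\nabla_{(a}\xi_{b)}$ are
\be
2k\xi_v,\quad k\xi_i,\quad 0,\quad k\xi_u+q\xi_v,\quad q\xi_i,\quad
2q\xi_u+\frac8k\xi_v .
\ee
The equation $(1+*)d_-^\dagger E=0$ has the components
$kE_4^-=0$, $(q-\alpha)E_4^+=0$ and $kE_u+(q-\alpha)E_v=0$. Here
$E_4=2(qb-ka)+\J_4$, $E_u=2qf_5+\J_u$ and $E_v=2kf_5+\J_v$. Collecting these results,
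\begin{align}
\hat L_\alpha h_{vv}=\tau_{vv},\qquad \hat L_{\alpha/2}h_{vi}&=\tau_{vi},\qquad
\hat L_0t=\tau_{ii},\nonumber\\
-2k(q+{\cal B})\,(h^\circ,\,b^-/k)&=(\tau^\circ,\,\J_4^-),\nonumber\\
\hat L_0h_{uv}-(8-\alpha^2)h_{vv}&=\tau_{uv},\nonumber\\
\hat L_{\alpha/2}f_5&=\tfrac12\big(k\J_u+(q-\alpha)\J_v\big),\nonumber\\
\hat L_{-\alpha/2}h_{ui}+\alpha^2h_{vi}+\ip{e^i\wedge\omega}{f_5}&=\tau_{ui},\nonumber\\
\hat L_\alpha a^+-q(q-\alpha)h_{vv}\,\omega&=-(q-\alpha)\J_4^+,\nonumber\\
\hat L_{-\alpha}h_{uu}-(8-\alpha^2)t+\ip{a^+}{\omega}&=\tau_{uu},
\label{Ph}
\end{align}
where ${\cal B}(h^\circ,\beta)=\frac12(B^\dagger\beta,-Bh^\circ)$.

Let $\sigma={\rm diag}(1,1,1,1,-1,-1,-1,-1)$. Then $B^\dagger B$ equals 64 on $\sigma$,
16 on the off-diagonal $4\times4$ block, and 0 on the traceless parts of the two
diagonal blocks. The antisymmetric matrix ${\cal B}$ thus has eigenvalues
$0,\pm2i,\pm4i$. These, like the eigenvalues of $\Omega$, agree with the spectrum of
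\cite{mt}.

The left side of (\ref{Ph}) is the matrix of an invariant operator acting on $h$ and
the self-dual part of $f$. It is block triangular in the order written, and all its
eigenvalues have the form $\hat L_c$. The solution of (\ref{Ph}) is therefore an
allowed matrix applied to $(\tau,\J)$. Taking residues at $\alpha=2i$, we find that $m$
is the map
\begin{align}
h_{vv}&=e^{2is}\tau_{vv},\qquad h_{vi}=e^{is}\tau_{vi},\qquad t=\tau_{ii},\nonumber\\
(h^\circ,\,b^-/k)&=e^{-s{\cal B}}(\tau^\circ,\,\J_4^-),\nonumber\\
h_{uv}&=\tau_{uv}-\frac{6e^{is}\sin s}{k}\tau_{vv},\nonumber\\
h_{ui}&=e^{-is}\tau_{ui}-\frac{2\sin s}{k}\tau_{vi}
+\frac14\Big\langle e^i\wedge\omega,\ \sin s\,\J_u
+\frac{\cos s-2i\sin s}{k}\J_v\Big\rangle,\nonumber\\
h_{uu}&=e^{-2is}\Big(\tau_{uu}-\frac{\ip{\omega}{\J_4}}{2k}\Big)
-\frac{6e^{-is}\sin s}{k}\tau_{ii}-\frac{8\cos2s}{k^2}\tau_{vv},\nonumber\\
f_5&=\tfrac12e^{is}(k\J_u-i\J_v),\qquad a^+=-\frac{ie^{2is}}{k}\tau_{vv}\,\omega ,
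\label{mh}
\end{align}
with the rest of $f$ given by (\ref{sd}). We use (\ref{N2}) for $h$ and (\ref{N1}) for
$f$. The gauge is complex, but (\ref{lin}) is real. The real part of the kernel
therefore also solves (\ref{lin}) for conserved sources.

\subsection{The fermion propagators}

We have $\{\Gamma^u,\Gamma^v\}=-2$ and
\be
\Fs=\frac1{5!}F_{abcde}\Gamma^{abcde}=8\Gamma^u\Pi,\qquad
\Pi=\tfrac12I(1+\gamma),
\ee
with $I=\Gamma^{1234}$ and $\gamma=\Gamma^{1\dots8}$. Both operators $P$ below are such
that $\Ds P$ is a wave operator, so their inverses are allowed.

The dilatino has the chirality on which $\Fs$ is nonzero, and obeys
$(\Ds+\frac i8\Fs)\lambda=\eta$. Here $\hat P=k\Gamma^v+\Gamma^u(q+i\Pi)$, whose square
is $-2k(q+i\Pi)$. Hence
\be
m=k\,\Gamma^ve^{-is\Pi}.
\label{ml}
\ee
On the image of $m$ we have $\gamma=1$ and $\Pi^2=1$.

The gravitino has the other chirality. With $D_a=\nabla_a+\frac i{16}\Fs\Gamma_a$, its
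equation and the associated conservation law are
\be
\Gamma^{abc}D_b\psi_c=\bar\eta^a\equiv\eta^a-\tfrac12\Gamma^a\Gamma^b\eta_b,\qquad
\Big(\nabla_a+\frac i{16}\Gamma_a\Fs\Big)\bar\eta^a=0 .
\ee
The equation is equivalent to $\Gamma^a(D_a\psi_b-D_b\psi_a)=\eta_b$. Adding the gauge
fixing term $\nabla_b(\Gamma^a\psi_a)$ and using $\Gamma^a\Fs\Gamma_a=0$ gives
\be
\Ds\psi_b-\frac i{16}\Gamma^a\Fs\Gamma_b\psi_a=\eta_b .
\ee
The conservation operator turns the added term into half a wave operator acting on
$\Gamma^a\psi_a$, so (\ref{ward}) applies.

Write $\psi_a=\chi_a+\Gamma^u\phi_a$ and $\eta_a=\xi_a+\Gamma^u\zeta_a$, where all four
spinors are annihilated by $\Gamma^v$. Then $\gamma=-1$ on $\chi,\zeta$ and $\gamma=1$ on
$\phi,\xi$. From (\ref{key}),
\begin{align}
q\chi_v&=\zeta_v,&-2k\phi_v&=\xi_v,\nonumber\\
\big((q+i{\cal W})\chi\big)_i&=\zeta_i,&-2k\phi_i+i\Pi\Gamma_i\chi_v&=\xi_i,\nonumber\\
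q\chi_u+i\Gamma^j\Pi\phi_j+\frac4k\chi_v&=\zeta_u,&-2k\phi_u+2i\Pi\phi_v&=\xi_u,
\end{align}
where $({\cal W}\chi)_i=\frac12\Gamma^j\Pi\Gamma_i\chi_j$. When $\phi_j$ is substituted in
the equation for $\chi_u$ the terms in $\chi_v$ cancel, because
$\Gamma^j\Pi^2\Gamma_j\chi_v=8\chi_v$. So there is no double pole, and $m$ is the map
\begin{gather}
\chi_v=-2k\zeta_v,\qquad \chi_i=-2k(e^{-is{\cal W}}\zeta)_i,\qquad
\chi_u=-2k\zeta_u-i\Gamma^j\Pi\xi_j,\nonumber\\
\phi_i=-i\Pi\Gamma_i\zeta_v,\qquad\phi_u=\phi_v=0 .
\label{mpsi}
\end{gather}
To diagonalize ${\cal W}$ use $I\Gamma_i=-\sigma_i\Gamma_iI$, where $\sigma_i$ are the
diagonal entries of $\sigma$. On $\chi_i=\Gamma_i\rho$ it acts by $\rho\to I\rho$, and on
$\chi_i=\sigma_i\Gamma_i\rho$ by $\rho\to-3I\rho$. On the remaining 48 components, with
$\sum\Gamma_i\chi_i=\sum\sigma_i\Gamma_i\chi_i=0$, it acts by $\chi_i\to-\sigma_iI\chi_i$.
Its eigenvalues are thus $\pm1,\pm3$, again as in \cite{mt}.

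\subsection{The Feynman propagators}

By the prescription of section 3, the retarded propagator for $s>0$ is $W_--W_+$.
Here $W_\mp$ are the limits, from negative and positive imaginary parts of $s$ and
$\Delta v$, of
\be
W=-\frac{3i}{2\pi^5}\frac{\N}{\Phi^4}\quad(D=2),\qquad
W=\frac{6i}{\pi^5}\frac{\N}{\Phi^5}\quad(D=1).
\label{W}
\ee
By analyticity $W_\pm$ solve the homogeneous equations for all $s$, and obey the gauge
conditions on conserved sources. So $G_F=K+W_+$ is again a Green's function. It equals
$W_-$ for $s>0$ and $W_+$ for $s<0$, which is the Feynman boundary condition of
\cite{mss}. Away from $\sin s=0$ it is (\ref{W}) with
$\Phi\to\Phi+i0\,{\rm sign}(s\sin s)$.

\section{Comparison with flat space propagators}

\subsection{Confinement to the light cone}

In ten dimensional flat space, massless retarded propagators live on the light cone.
By (\ref{N2}) and (\ref{N1}) the same is true here in all our gauges, except possibly on
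the focal planes, where $\N$ may have poles. We now show that there are no such poles
if $\alpha/2i$ is odd.

Let ${\cal R}$ be the action on the indices of the rotation $x\to-x$. It gives a factor
$-1$ for each transverse index, and $\gamma$ on a spinor. It anticommutes with the $N_i$.
For $\alpha\ne0$ the solutions of (\ref{PA}) and (\ref{Ph}) have only simple poles in $q$.
Components with ${\cal R}=-1$ have them at $\pm\alpha/2$. Those with ${\cal R}=1$ have
them at $0,\pm\alpha,\pm2i,\pm4i$. So for odd $\alpha/2i$ the matrix $m$ is a polynomial
in $e^{\pm is}$, and
\be
m(s+\pi,k)=\pm{\cal R}\,m(s,k)
\label{per}
\ee
with the upper sign. For the fermions (\ref{ml}) and (\ref{mpsi}) give (\ref{per}) with
the lower sign, since the eigenvalues of $\Pi$ and ${\cal W}$ which occur are odd.

Now make the replacement $(s,x)\to(s+\pi,-x)$. Both $\Phi$ and $\sin s$ change sign, and
the effect on $\Lambda$ is $N\to-N$ with $N'$ unchanged. Together with (\ref{per}) this
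shows that $\N$ goes into $\pm{\cal R}\N$. We proved in section 3.2 that $\N$ has no pole
at $s=0$. It therefore has none at any multiple of $\pi$, and
\be
\N\ \hbox{is a polynomial in}\ \Delta v,\ x,\ y,\ e^{\pm is}.
\ee
The only singularities of (\ref{W}) are then at $\Phi=0$, and $W_-=W_+$ elsewhere. As
shown in \cite{mss}, the null geodesics from $Y$ sweep out the surface $\Phi=0$. Hence
{\it all the retarded supergravity propagators are supported on the closure of the
future light cone, throughout the spacetime}.

As an example take the response of $h_{uu}$ to $\tau_{vv}$, which couples two sources
carrying light-cone momentum. Put $p=\p_x/k$ and $p'=\p_y/k$. The right exponential in
(\ref{rule}) turns $\tau=e^ve^v$ into $(e^v+p'_ie^i+\frac12p'^2e^u)^2$. The left one
contracts $h$ twice with the vector whose $u,i,v$ components are $1,p_i,\frac12p^2$.
With $Z=\frac12(e^{is/2}p+e^{-is/2}p')^2$, eq.~(\ref{mh}) gives the operator
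\begin{multline}
Z^2-\frac{\sin s}{k}(12Z-8p\cdot p')-\frac{8\cos2s}{k^2}\\
-\sin^2s\,\big[(p\cdot p')^2-(p\sigma p')^2+\cos^2s\,(p\sigma p)(p'\sigma p')\big]
\end{multline}
acting on $G_0$. Since $z$ is quadratic in $x,y$, we evaluate this by Wick's rule. The
means of $p,p'$ are $\p_xz,\p_yz$. The contractions are $-\delta_{ij}\cot s/k$ for $pp$
and $p'p'$, and $\delta_{ij}/(k\sin s)$ for $pp'$. Then (\ref{N2}) gives
\begin{multline}
\N_{uu,vv}=\tfrac14(r^2)^2-\nu^2-\tfrac23\Phi\,(r^2+\nu\sin s)+\tilde\Phi^2\\
+\sin^2s\,\big[2\tilde\Phi\,x\sigma y+(x\sigma y)^2-\cos^2s\,(x\sigma x)(y\sigma y)\big],
\end{multline}
where
\begin{gather}
r=e^{is/2}x-e^{-is/2}y,\qquad \nu=2\Delta v+x\cdot y\,\sin s,\nonumber\\
\tilde\Phi=(x\sigma x+y\sigma y)\cos s-2x\sigma y .
\end{gather}
The separate terms have double poles at $\sin s=0$. Their cancellation involves both the
transverse and the longitudinal modes, and so checks the coefficients in (\ref{mh}).

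\subsection{Shocks in the other gauges}

For general $\alpha$, the first line of (\ref{Ph}) and the rule (\ref{rule}) give the
response of $h_{vi}$ to $\tau_{vv}$:
\be
\N_{vi,vv}=\frac{e^{\alpha s}(y-x\cos s)_i+e^{\alpha s/2}(x-y\cos s)_i}{\sin s}.
\ee
At $s=\pi$ this has the residue $-e^{\alpha\pi/2}(1+e^{\alpha\pi/2})(x+y)_i$, while
$\Phi=-(x+y)^2$. The two limits $W_\mp$ pass on opposite sides of the pole. Near $s=\pi$,
and away from the light cone, we therefore have
\be
K_{vi,vv}=-\frac{3}{\pi^4}\,e^{\alpha\pi/2}\big(1+e^{\alpha\pi/2}\big)\,
\frac{(x+y)_i}{|x+y|^8}\;\delta(s-\pi).
\ee
This shock is independent of $\Delta v$ and extends over the whole focal plane. It
vanishes only if $e^{\alpha\pi/2}=-1$. The condition that $\alpha/2i$ be odd is thus
necessary as well as sufficient. The factor $\tan(s/2)$ in (\ref{Kr}) produces a shock in
the same way when the Feynman gauge vector propagator of \cite{dd} is continued through
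$s=\pi$.

For conserved sources the gravitational shock is pure gauge. The operator
$\xi\to C^-(2\nabla_{(a}\xi_{b)})$ is a wave operator, so it has an allowed inverse. By
(\ref{calc}) this inverse supplies the diffeomorphism from the solution at $\alpha=2i$ to
the solution at any other $\alpha$.

\section{Discussion}

We have found covariant propagators for the whole type IIB multiplet in the pp-wave. It
was suggested in \cite{mss} that propagators with spin should follow simply from flat
space computations, and (\ref{key}) shows in what sense they do. After the rotation $T$,
the calculus is that of flat space at zero transverse momentum, corrected by the one
nilpotent term $N^2/2k$.

One consequence is a global Huygens principle for linearized supergravity in this
background. In the retarded field of a conserved source, every local gauge invariant
quantity vanishes outside the closure of the set of light rays leaving the source. This
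refers to the continuation through the focal planes that is given by normalizable modes;
we have not classified other boundary conditions.

The continuation argument used the fact that the flux shifts the light-cone energies by
even integers for bosons and by odd integers for fermions. The choice $\alpha=2i$ gives the
gauge modes the matching periodicity. In the de Donder gauge they lack it, and the shock is
the result.

Two problems remain for further work. One is to use (\ref{mh}) for the self-gravitating
strings discussed in \cite{mss}; these are extended along $x^+$, so the convergence of the
sum over repeated focusings must be examined. The other is to find out whether
$AdS_5\times S^5$ itself has a gauge in which the ten dimensional graviton propagator is
rational.

\end{document}
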